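\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=.3ex}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On the elementary theory of $D^\times$]{On the elementary theory of the multiplicative group of certain skew fields}
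\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16K40, 03C60, 12E15, 20H25}
\keywords{Skew field, multiplicative group, interpretability, elementary equivalence}

\begin{document}

\begin{abstract}
Let $D$ be a noncommutative skew field. We show that the ring $D$ is interpretable in the group $D^\times$, under a residual hypothesis which holds for Weyl skew fields, enveloping skew fields and free skew fields over every field of characteristic zero. Any skew field whose multiplicative group is elementarily equivalent to $D^\times$ is then elementarily equivalent to $D$ or to its opposite, and likewise for isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Let $D$ be a skew field with centre $k$, and let $n\ge1$. There are two classical questions about the group $\GL_n(D)$. Does it determine $D$, up to passing to the opposite ring $D^\op$? And does its first order theory determine that of $D$?

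For $n\geq3$ both answers are affirmative. The isomorphisms between general linear groups over skew fields are described in Dieudonn\'e's book \cite[Chapter~IV]{Dieudonne}. The second question goes back to Mal'cev \cite{Malcev}, who treated fields, and Beidar and Mikhalev \cite{BM} extended his theorem to skew fields by means of ultrapowers. For Chevalley groups, Segal and Tent \cite{ST} obtained the sharper statement that the ring is interpretable in the group. In all of these results, addition is recovered from unipotent subgroups.

This paper is about the case $n=1$, where no such subgroups exist. If $D$ is commutative, then both answers are negative: the groups $\QQ^\times$ and $\FF_3(t)^\times$ are isomorphic. If $D$ is noncommutative and finite dimensional over $k$, then $D^\times/k^\times$ is the group of rational points of an anisotropic simple group, so the theorem of Borel and Tits \cite{BT} does not apply. Weisfeiler \cite{Weisfeiler} studied abstract isomorphisms of groups split by a quadratic extension, which is the setting of quaternion algebras, and Nesin and Pillay \cite{NP} interpreted the real field in compact simple Lie groups. We know of no published answer to either question for a skew field of infinite dimension over its centre.

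We answer both questions for the skew fields that we call \emph{residually tracial} (Definition~\ref{def:place}). Roughly speaking, these have enough specialisations to finite dimensional skew fields. Over an arbitrary field of characteristic zero, countable or not, the class contains
\begin{itemize}[noitemsep,topsep=.3ex]
\item the Weyl skew fields, and the skew fields of fractions of quantum tori;
\item the skew fields of fractions of enveloping algebras of finite dimensional Lie algebras;
\item the free skew fields of finite rank;
\item the skew fields that are locally finite dimensional over their centre.
\end{itemize}
We shall prove the following.

\begin{theorem*}
Let $D$ be a noncommutative residually tracial skew field whose centre $k$ is infinite and perfect. Let $E$ be an arbitrary skew field.
\begin{enumerate}
\item The ring $D$ is interpretable in the group $D^\times$, using two parameters.
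\item The groups $E^\times$ and $D^\times$ are elementarily equivalent if and only if the ring $E$ is elementarily equivalent to $D$ or to $D^\op$.
\item Every group isomorphism $E^\times\to D^\times$ has one of the forms
\[z\mapsto\chi(z)\psi(z),\qquad z\mapsto\chi(z)\psi'(z)^{-1},\]
where $\chi\colon E^\times\to k^\times$ is a homomorphism, $\psi\colon E\to D$ is a ring isomorphism, and $\psi'\colon E\to D$ is a ring anti-isomorphism.
\end{enumerate}
The same holds for every skew field elementarily equivalent to such a $D$.
\end{theorem*}

The character $\chi$ cannot be omitted: if $D$ is a Weyl skew field, then $z\mapsto 2^{\deg z}z$ is an automorphism of $D^\times$, where $\deg$ comes from the order of differential operators.

The proof rests on a single formula in the language of groups,
\begin{equation}\tag{$*$}\label{eq:Phi}
\Phi(x,u)\colon\qquad xu=ux\ \wedge\ \forall y\,\exists f\ \bigl(x^yfx=xfx^y\ \wedge\ u^yfu=ufu^y\bigr),
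\end{equation}
where $x^y=y^{-1}xy$. In any skew field, $\Phi(x,u)$ holds when $u\in k+kx$ or $u^{-1}\in k+kx^{-1}$. We show that in a residually tracial skew field it holds in no other case. The formula asserts that two pairs of elements are simultaneously conjugate. Comparing their traces near $y=1$ gives a cubic obstruction, and this factors into two determinants, one for each of the two cases.

The residual hypothesis enters only through this comparison of traces; see Remark~\ref{rmk:hypothesis}. We do not settle the two questions for all noncommutative skew fields. For instance, we do not treat general skew Laurent series fields.

Section~\ref{sec:prelim} lists the results that we quote. Tracial places are introduced in Section~\ref{sec:places}, where we also verify the examples above. Section~\ref{sec:lines} determines the set defined by $\Phi$, and Section~\ref{sec:additions} uses this to compare two additions on the same multiplicative group. The main theorem and two applications are deduced in Section~\ref{sec:main}.

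\subsection*{Notation and conventions}
Fields are commutative, and skew fields need not be. The letter $D$ always denotes a noncommutative skew field, and $k$ its centre. We write $[x,z]=xz-zx$, and $\equiv$ for elementary equivalence. A noncentral element $x\in D$ is \emph{quadratic} if $x^2\in k+kx$. For noncentral $x$ and $\epsilon\in\{+1,-1\}$ we put
\[L^\epsilon(x)=\{u\in D^\times: u^\epsilon\in k+kx^\epsilon\},\]
and we abbreviate these two sets to $L^+(x)$ and $L^-(x)$.

\section{Algebraic and logical preliminaries}\label{sec:prelim}

The following results will be used in the form stated here.

\smallskip
\emph{The Cartan--Brauer--Hua theorem} \cite[(13.17)]{Lam}. The conjugates of a noncentral element generate $D$ as a skew field.

\smallskip
\emph{Amitsur's theorem} \cite{Amitsur65}. If a nonzero element of the free product $D*_kk\langle Z_1,Z_2\rangle$ vanishes under all substitutions $Z_1,Z_2\in D$, then $\dim_kD$ is finite.

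\smallskip
\emph{The fundamental theorem of projective geometry} \cite[Theorem~3.1]{Faure}. Let $V$ and $W$ be vector spaces over possibly different fields. Let $g\colon\PP(V)\to\PP(W)$ be an injective map which takes collinear triples to collinear triples, and whose image does not lie in a line. Then $g$ is induced by a map $V\to W$ that is semilinear with respect to a field embedding, and this map is unique up to a scalar factor.

\smallskip
\emph{The Keisler--Shelah theorem} \cite{Shelah}. Elementarily equivalent structures have isomorphic ultrapowers.

\smallskip
\emph{Beth's theorem} \cite[Theorem~6.6.4]{Hodges}. Let $T$ be a theory in a language $\mathcal L$, let $\mathcal L_0\subseteq\mathcal L$, and let $\varphi$ be an $\mathcal L$-formula. Suppose that $\varphi$ defines the same relation in any two models of $T$ with the same $\mathcal L_0$-reduct. Then $\varphi$ is equivalent modulo $T$ to an $\mathcal L_0$-formula.

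\begin{lemma}\label{lem:quadratic}
Let $x\in D$ be noncentral.
\begin{enumerate}
\item If $x$ is quadratic, then $L^+(x)=L^-(x)=k(x)^\times$.
\item If $x$ is not quadratic, then any three of the elements $1$ and $(x+\alpha)^{-1}$, $\alpha\in k$, are linearly independent over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), we have $k+kx=k(x)=k+kx^{-1}$. In (ii), clearing denominators turns a nontrivial linear relation into a nonzero polynomial of degree at most two that vanishes at $x$.
\end{proof}

\section{Tracial places}\label{sec:places}

\begin{definition}\label{def:place}
A \emph{tracial place} of $D$ consists of
\begin{enumerate}
\item a skew field $B$ of finite dimension over an infinite central subfield $F$;
\item a subring $R\subseteq D$ and a surjective homomorphism $\pi\colon R\to B$ with $R^\times=R\setminus\ker\pi$;
\item a nonzero $F$-linear map $\tau\colon B\to F$ such that $\tau(\pi(g))=\tau(\pi(g'))$ whenever $g,g'\in R$ are conjugate under $D^\times$.
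\end{enumerate}
We call $D$ \emph{residually tracial} if every finite subset of $D^\times$ lies in $R^\times$ for some tracial place.
\end{definition}

Condition (iii) implies that $\tau(gh)=\tau(hg)$ for all $g,h\in B$. The form $(g,h)\mapsto\tau(gh)$ is nondegenerate, since $B$ is a skew field and $\tau\ne0$.

\begin{proposition}\label{prop:finite}
Suppose that $\dim_kD$ is finite, or that $k$ has characteristic zero and every finite subset of $D$ lies in a finite dimensional $k$-subalgebra. Then $D$ is residually tracial.
\end{proposition}
\begin{proof}
In both cases $k$ is infinite, and we take $F=k$. In the first case let $R=B=D$, with the reduced trace. In the second case let $R=B$ be a finite dimensional subalgebra containing the given set, and let $\tau(g)$ be the trace of left multiplication by $g$ on $B$. This depends only on the minimal polynomial of $g$ over $k$, and $\tau(1)\ne0$.
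\end{proof}

\begin{proposition}\label{prop:ore}
Let $F_0$ be a field of characteristic zero. Let $A$ be a Weyl algebra, a quantum torus, or the enveloping algebra of a finite dimensional Lie algebra over $F_0$, and assume that $A$ is noncommutative. Then $D=\Frac(A)$ is residually tracial.
\end{proposition}
\begin{proof}
The algebra $A$ is a noetherian domain with a basis of ordered monomials. Write each of the finitely many given elements as $gh^{-1}$ with $g,h\in A\setminus\{0\}$. Let $\Lambda\subseteq F_0$ be the ring generated by the nonzero coefficients of all these $g$ and $h$, by the nonzero constants in the defining relations of $A$, and by the inverses of all these scalars. As $\Lambda$ is finitely generated, it maps to a finite field. By the extension theorem for places, $\Lambda$ lies in a valuation ring $V$ of $F_0$ whose residue field $\kappa$ is algebraic over some $\FF_p$.

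The $V$-span $A_V$ of the monomials is a subring of $A$, and its reduction $A_\kappa$ is an algebra of the same kind over $\kappa$. Thus $A_\kappa$ is an infinite dimensional domain, and it is a finite module over its centre. Indeed, for a Weyl algebra the $p$th powers of the generators are central; for a quantum torus the parameters are roots of unity; and for enveloping algebras this is \cite{Zassenhaus}.

For $g\in A$, let $v(g)$ be the least valuation of a coefficient of $g$. Since $A_\kappa$ is a domain, $v$ is multiplicative. It therefore extends to a valuation of $D$ with the same value group as $F_0$. Let $R$ be its valuation ring. Then $D^\times=F_0^\times R^\times$, and the given elements lie in $R^\times$. Every element of $R$ can be written as $gh^{-1}$, where $g,h\in A_V$ and $h$ has nonzero reduction. Hence the residue skew field of $R$ is $B=\Frac(A_\kappa)$.

Let $F$ be the centre of $B$ and let $\tau$ be the reduced trace. Elements of $R$ that are conjugate under $D^\times$ are conjugate under $R^\times$, so their images have the same reduced trace.
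\end{proof}

Recall Amitsur's description of the free skew field on $d$ generators over a field $F_0$ of characteristic zero \cite{Amitsur66,KVV}. Its elements are represented by the noncommutative rational expressions that can be evaluated on at least one $d$-tuple of square matrices over $F_0$. Two expressions represent the same element if they agree wherever both are defined. The generic $n\times n$ matrices generate a skew field $B_n$, which has degree $n$ over its centre if $d\ge2$.

\begin{proposition}\label{prop:free}
The free skew field $D$ on $d\ge2$ generators over a field of characteristic zero is residually tracial.
\end{proposition}
\begin{proof}
Let $R_n$ consist of the elements having a representative defined on some tuple of $n\times n$ matrices. Evaluation at the generic matrices is a surjection $R_n\to B_n$, and every element outside its kernel is a unit of $R_n$. By taking direct sums we see that $R_n\subseteq R_{nm}$ for all $m$. So any finite subset of $D^\times$, together with the inverses of its elements, lies in some $R_n$. Let $F$ be the centre of $B_n$ and let $\tau$ be the matrix trace.

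Suppose that $g,g'\in R_n$ and $g'=g^l$. Choose representatives of $g$ and $g'$ defined in size $n$, and choose $m$ with $l\in R_{nm}^\times$. The traces of $g$ and $g'$ agree on a dense open set of tuples of size $nm$, and hence wherever both are defined in that size. Evaluate them on the direct sum of $m$ copies of a tuple of size $n$, and divide by $m$. This gives condition (iii).
\end{proof}

The invariance just proved is a weak form of a result of Klep and Vol\v ci\v c \cite[Corollary~4.4]{KV}, who characterise conjugacy in the free skew field by spectra.

\section{Defining lines in the multiplicative group}\label{sec:lines}

\subsection{The formula \texorpdfstring{$\Phi$}{Phi}}
The first lemma holds in every skew field. It is a form of the refactorisation of products of linear polynomials, which goes back to Wedderburn \cite{Wedderburn}.

\begin{lemma}\label{lem:easy}
Let $x\in D$ be noncentral. If $u\in L^+(x)\cup L^-(x)$, then $\Phi(x,u)$ holds in $D^\times$.
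\end{lemma}
\begin{proof}
Inverting the equations in \eqref{eq:Phi} shows that $\Phi(x,u)$ is equivalent to $\Phi(x^{-1},u^{-1})$. So we may assume that $u\in L^+(x)$. Given $y$, put $e=x^y-x$. If $e=0$, take $f=1$. Otherwise take $f=e^{-1}$. For $w=x+\lambda$ with $\lambda\in k$ we have $w^y=w+e$, whence
\[w^yfw=we^{-1}w+w=wfw^y.\]
The equation $w^yfw=wfw^y$ is trivial for central $w$, and it is preserved when $w$ is multiplied by a central element. It therefore holds for both $w=x$ and $w=u$.
\end{proof}

\begin{definition}
We say that $D$ \emph{has definable lines} if $k$ is infinite and, for every noncentral $x$, the set of $u\in D^\times$ satisfying $\Phi(x,u)$ is $L^+(x)\cup L^-(x)$.
\end{definition}

This property is expressed by first order sentences in the language of rings, so it passes to elementarily equivalent skew fields. The goal of this section is the following.

\begin{theorem}\label{thm:lines}
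A noncommutative residually tracial skew field with infinite perfect centre has definable lines.
\end{theorem}

\subsection{A cubic obstruction}
Let $\mathcal P$ be the ring of Laurent polynomials over $\ZZ$ in commuting variables $X_i,U_i$, where $1\le i\le3$. We define elements of $\mathcal P$ by
\[\Delta^\epsilon=\det\begin{pmatrix}1&X_1^\epsilon&U_1^\epsilon\\1&X_2^\epsilon&U_2^\epsilon\\1&X_3^\epsilon&U_3^\epsilon\end{pmatrix},\qquad \Pi=\Delta^+\Delta^-,\]
and
\begin{equation}\label{eq:Theta}
\Theta=\Bigl(1-\frac{X_2}{X_1}\Bigr)\Bigl(1-\frac{X_3}{X_2}\Bigr)\Bigl(1-\frac{U_1}{U_3}\Bigr)+\Bigl(1-\frac{X_1}{X_2}\Bigr)\Bigl(1-\frac{X_2}{X_3}\Bigr)\Bigl(1-\frac{U_3}{U_1}\Bigr).
\end{equation}

\begin{lemma}\label{lem:factor}
The sum of $\Theta$ over the three cyclic permutations of the indices equals $\Pi$.
\end{lemma}
\begin{proof}
Call the sum $\Sigma$, and let $N=\prod_iX_iU_i$. Then
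\[N\Sigma=\sum_{\mathrm{cyc}}(X_1-X_2)(X_2-X_3)(U_3-U_1)(X_3U_1-X_1U_3)\,U_2\]
is a polynomial of bidegree $(3,3)$ in the $X_i$ and the $U_i$. Under the substitution $U_i=\alpha+\beta X_i$ it becomes
\[\alpha\beta\,(X_1-X_2)(X_2-X_3)(X_3-X_1)\sum_{\mathrm{cyc}}(X_3-X_1)(\alpha+\beta X_2)=0.\]
So $\Sigma$ vanishes on a dense subset of the hypersurface $\Delta^+=0$. Since \eqref{eq:Theta} is unchanged when all variables are inverted, $\Sigma$ also vanishes on $\Delta^-=0$. The polynomials $\Delta^+$ and $N\Delta^-$ are irreducible, of bidegrees $(1,1)$ and $(2,2)$. Hence $\Sigma$ is a rational multiple of $\Pi$. At $X=(1,2,3)$, $U=(1,1,2)$ both take the value $1/4$.
\end{proof}

Let $x$ and $u$ be commuting units of a ring, and let $z_1,z_2$ be elements of that ring. For $P\in\mathcal P$ we define $P\langle z_1,z_2\rangle$ by additivity from the rule
\[\Bigl(\prod_{i=1}^3X_i^{a_i}U_i^{b_i}\Bigr)\langle z_1,z_2\rangle=x^{a_1}u^{b_1}\,z_1\,x^{a_2}u^{b_2}\,z_2\,x^{a_3}u^{b_3}.\]

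\begin{proposition}\label{prop:identity}
Suppose that $D$ is residually tracial and that $\Phi(x,u)$ holds in $D^\times$. Then
\begin{equation}\label{eq:gpi}
\Pi\langle z_1,z_2\rangle+\Pi\langle z_2,z_1\rangle=0\qquad\text{for all }z_1,z_2\in D.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that the left hand side is nonzero for some $z_1,z_2$. Choose a tracial place for which this element and $x,u,z_1,z_2$ all lie in $R^\times$. We obtain a contradiction by showing that \eqref{eq:gpi} holds identically in $B$, for the images of $x$ and $u$.

For $y\in R^\times$ put
\[a=x^{-1}x^y,\quad b=u^{-1}u^y,\quad \tilde a=x^yx^{-1},\quad \tilde b=u^yu^{-1}.\]
The element $f\in D^\times$ provided by \eqref{eq:Phi} satisfies $af=f\tilde a$ and $bf=f\tilde b$. Thus the elements $(a-1)^2(b-1)$ and $(\tilde a-1)^2(\tilde b-1)$ of $R$ are conjugate under $D^\times$. From now on we work in $B$ and omit $\pi$ from the notation. Since $R^\times\to B^\times$ is surjective, we have shown that
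\begin{equation}\label{eq:trace}
\tau\bigl((a-1)^2(b-1)\bigr)=\tau\bigl((\tilde a-1)^2(\tilde b-1)\bigr)\qquad\text{for all }y\in B^\times.
\end{equation}

Let $z\in B$, and take $y=1+\lambda z$ with $\lambda\in F$. As $\dim_FB$ is finite, both sides of \eqref{eq:trace} are rational functions of $\lambda$, regular at $0$. They agree at infinitely many points, so their Taylor coefficients agree. Modulo $\lambda^2$ we have
\[a-1=\lambda x^{-1}[x,z],\qquad \tilde a-1=\lambda[x,z]x^{-1},\]
and similarly for $b$ and $\tilde b$. The coefficient of $\lambda^3$ therefore gives
\[\tau\bigl(x^{-1}[x,z]\,x^{-1}[x,z]\,u^{-1}[u,z]\bigr)-\tau\bigl([x,z]x^{-1}\,[x,z]x^{-1}\,[u,z]u^{-1}\bigr)=0.\]
Expand the commutators, and use the trace property to move to the front any factor standing to the right of the last $z$. The left hand side becomes $\tau(\Theta\langle z,z\rangle z)$, because
\[\Theta=(X_1-X_2)(X_2-X_3)(U_3-U_1)\Bigl(\frac1{X_1X_2U_3}-\frac1{X_2X_3U_1}\Bigr).\]

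We now polarise this cubic form by inclusion--exclusion, which requires no division. For $z_1,z_2,z_3\in B$ we get
\[\sum_{\sigma\in S_3}\tau\bigl(\Theta\langle z_{\sigma(1)},z_{\sigma(2)}\rangle z_{\sigma(3)}\bigr)=0.\]
Rotate each term so that $z_3$ comes last; this permutes the indices in $\Theta$ cyclically. By Lemma~\ref{lem:factor}, the result is
\[\tau\Bigl(\bigl(\Pi\langle z_1,z_2\rangle+\Pi\langle z_2,z_1\rangle\bigr)z_3\Bigr)=0.\]
As $z_3$ is arbitrary and the trace form is nondegenerate, \eqref{eq:gpi} holds in $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lines}}
Let $\Omega$ be a field. Call a subset of $\Omega^\times\times\Omega^\times$ \emph{$\epsilon$-collinear} if its image under $(s,t)\mapsto(s^\epsilon,t^\epsilon)$ lies on an affine line.

\begin{lemma}\label{lem:points}
Let $S\subseteq\Omega^\times\times\Omega^\times$. If every three-element subset of $S$ is $\epsilon$-collinear for some $\epsilon$, then $S$ is $\epsilon$-collinear for some $\epsilon$.
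\end{lemma}
\begin{proof}
Consider four points of $S$. Two of their four triples are $\epsilon$-collinear for the same $\epsilon$. These triples share two points, so all four points are $\epsilon$-collinear.

If $S$ is not $(+1)$-collinear, choose a triple $S_0\subseteq S$ which is not. Then $S_0$ is $(-1)$-collinear, and so is $S_0\cup\{P\}$ for every $P\in S$. Hence $S$ is $(-1)$-collinear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Let $x$ be noncentral, and suppose that $\Phi(x,u)$ holds. By Lemma~\ref{lem:easy}, it remains to prove that $u\in L^+(x)\cup L^-(x)$. Let $K=k(x,u)$, which is a field. Let $\Omega$ be an algebraically closed extension of $k$ of infinite transcendence degree, and put
\[S=\{(\iota(x),\iota(u)):\ \iota\colon K\to\Omega\text{ a $k$-embedding}\}.\]
Regard the elements of $\mathcal P$ as elements of $K\otimes_kK\otimes_kK$, by sending $X_i$ and $U_i$ to $x$ and $u$ in the $i$th factor.

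We claim that $\Pi$ vanishes on every triple of points of $S$. First let $\dim_kD$ be infinite. By Proposition~\ref{prop:identity} and Amitsur's theorem, $\Pi\langle Z_1,Z_2\rangle+\Pi\langle Z_2,Z_1\rangle$ is zero in $D*_kk\langle Z_1,Z_2\rangle$. Its component in $DZ_1DZ_2D\simeq D^{\otimes3}$ is $\Pi$. So $\Pi=0$ in $K^{\otimes3}$, and the claim follows.

Now let $\dim_kD=n^2$ be finite. Since $K/k$ is separable, we may identify $D\otimes_k\Omega$ with $M_n(\Omega)$ in such a way that $K$ is diagonal. Every $k$-embedding of $K$ then occurs as a diagonal entry. The identity \eqref{eq:gpi} is $k$-bilinear, so it holds in $M_n(\Omega)$. For distinct indices $i,j,l$, substitute the matrix units $z_1=E_{ij}$ and $z_2=E_{jl}$. The second summand vanishes. The first is $E_{il}$ times the value of $\Pi$ at the $i$th, $j$th and $l$th embeddings. As $\Pi$ also vanishes on triples with a repeated point, the claim holds in this case too.

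By Lemma~\ref{lem:points}, there is an $\epsilon$ such that $S$ is $\epsilon$-collinear. Thus $\Delta^\epsilon$ lies in the kernel of every $k$-algebra homomorphism $K^{\otimes3}\to\Omega$. The ring $K^{\otimes3}$ is reduced because $k$ is perfect, and each of its residue fields embeds in $\Omega$ over $k$. Hence $\Delta^\epsilon=0$ in $K^{\otimes3}$. This says that $1,x^\epsilon,u^\epsilon$ are linearly dependent over $k$. Since $x$ is noncentral, we conclude that $u\in L^\epsilon(x)$.
\end{proof}

\begin{remark}\label{rmk:hypothesis}
From here on, only the conclusion of Theorem~\ref{thm:lines} is used. Tracial places were needed only for Proposition~\ref{prop:identity}, and perfectness of $k$ only in the proof just given.
\end{remark}

\section{Comparing two additions}\label{sec:additions}

Throughout this section, $(D,+,\cdot)$ is a skew field with definable lines, and $\oplus$ is a second addition such that $(D,\oplus,\cdot)$ is a skew field. Nothing else is assumed about $\oplus$. The two structures have the same centre $k$, as a set, and every inner automorphism preserves both. Linear spans, subfields, the word `quadratic' and the sets $L^\epsilon(x)$ refer to $+$.

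\subsection{Types}
We say that a noncentral element $x$ \emph{has type $\epsilon$} if $1\oplus\lambda x\in L^\epsilon(x)$ for all $\lambda\in k$. Conjugate elements have the same types.

\begin{lemma}\label{lem:type}
Every noncentral element has a type, and quadratic elements have both types.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:easy}, applied to $\oplus$, shows that $\Phi(x,1\oplus\lambda x)$ holds. So each $1\oplus\lambda x$ lies in $L^+(x)\cup L^-(x)$. By Lemma~\ref{lem:quadratic}(i), this settles the quadratic case.

Let $x$ be non-quadratic, and suppose that $u=1\oplus\lambda x\notin L^-(x)$ and $u'=1\oplus\mu x\notin L^+(x)$. Then $u\in k^\times(x+\alpha)$ with $\alpha\in k^\times$, and $u'$ is a noncentral element of $L^-(x)$. Since $u'\in k\oplus ku$, Lemma~\ref{lem:easy} for $\oplus$ gives $\Phi(u,u')$. But $u'\notin L^+(x)=L^+(u)$, so $u'\in L^-(u)$. Therefore
\[u'^{-1}\in(k+kx^{-1})\cap\bigl(k+k(x+\alpha)^{-1}\bigr).\]
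This intersection is $k$ by Lemma~\ref{lem:quadratic}(ii), a contradiction.
\end{proof}

\begin{proposition}\label{prop:uniform}
There is an $\epsilon$ such that all noncentral elements have type $\epsilon$.
\end{proposition}
\begin{proof}
Suppose that $x$ does not have type $-1$ and that $y$ does not have type $+1$. By Lemma~\ref{lem:type}, $x$ has type $+1$, $y$ has type $-1$, and neither is quadratic. We shall show that $xy=yx$. The same then applies to all conjugates of $y$, so $x$ is central by the Cartan--Brauer--Hua theorem, which is absurd.

Assume that $xy\ne yx$. For $\mu\in k$ put $x_\mu=x\oplus\mu\in L^+(x)$ and $y_\mu=y\oplus\mu\in L^-(y)$. The $x_\mu$ are noncentral and pairwise non-proportional, and so are the $y_\mu$. Hence
\[x_\mu^{-1}\in k^\times(x+\alpha_\mu)^{-1},\qquad y_\mu\in k^\times(y^{-1}+\beta_\mu)^{-1},\]
where the $\alpha_\mu\in k$ are distinct and the $\beta_\mu\in k$ are distinct. By Lemma~\ref{lem:quadratic}(ii), any three of the $x_\mu^{-1}$ are linearly independent, and so are any three of the $y_\mu$.

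Define $e$ by $y=x\oplus e$, and let $z_\mu=x_\mu^{-1}e$. Then $y_\mu=x_\mu(1\oplus z_\mu)$. The element $z_\mu$ is noncentral, since $x_\mu$ and $y_\mu$ do not commute. If $z_\mu$ has type $+1$, then
\begin{equation}\label{eq:plus}
y_\mu\in kx_\mu+ke\subseteq k+kx+ke.
\end{equation}
If $z_\mu$ has type $-1$, then $y_\mu^{-1}\in kx_\mu^{-1}+ke^{-1}$. Here the coefficient of $x_\mu^{-1}$ is nonzero, because $1\oplus z_\mu\notin kz_\mu$. So in this case
\begin{equation}\label{eq:minus}
x_\mu^{-1}\in ky_\mu^{-1}+ke^{-1}\subseteq k+ky^{-1}+ke^{-1}.
\end{equation}

As $k$ is infinite, one of \eqref{eq:plus} and \eqref{eq:minus} holds for three values of $\mu$. In the first case, $k+kx+ke$ is spanned by three elements of the field $k(y)$, so $x\in k(y)$. In the second case we find in the same way that $y^{-1}\in k(x)$. Either conclusion contradicts $xy\ne yx$.
\end{proof}

\subsection{Recovering the ring structure}

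\begin{proposition}\label{prop:psi}
If all noncentral elements have type $+1$, then there is a ring isomorphism $\psi\colon(D,\oplus,\cdot)\to(D,+,\cdot)$ with $\psi(z)\in k^\times z$ for all $z$. If they all have type $-1$, then there is a ring anti-isomorphism $\psi'\colon(D,\oplus,\cdot)\to(D,+,\cdot)$ with $\psi'(z)\in k^\times z^{-1}$ for all $z\neq0$.
\end{proposition}
\begin{proof}
Assume first that the type is $+1$. The set $D^\times/k^\times$ is the projective space both of $(D,\oplus)$ and of $(D,+)$. If $z,w\in D^\times$ are not proportional, then
\[z\oplus\lambda w=z(1\oplus\lambda z^{-1}w)\in kz+kw\qquad(\lambda\in k).\]
So the identity map takes $\oplus$-collinear triples to $+$-collinear triples. Moreover $\dim_kD\ge4$. The fundamental theorem of projective geometry yields a semilinear map $\psi\colon(D,\oplus)\to(D,+)$ with $\psi(z)\in k^\times z$, and we normalise it by $\psi(1)=1$. For $g\in D^\times$, the semilinear maps $z\mapsto\psi(gz)$ and $z\mapsto\psi(g)\psi(z)$ induce the same map of projective spaces and agree at $z=1$. By uniqueness they are equal. Thus $\psi$ is a ring embedding.

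Let $D_0=\psi(D)$. Its centre is $k_0=\psi(k)\subseteq k$. The ring $D_0\otimes_{k_0}k$ is simple, so the multiplication map $D_0\otimes_{k_0}k\to D$ is injective. Since $D^\times=D_0^\times k^\times$, every element of $D_0\otimes_{k_0}k$ is a pure tensor. If there were a $\lambda\in k\setminus k_0$, then $z\otimes1+1\otimes\lambda$ would not be a pure tensor for $z\in D_0\setminus k_0$. Hence $k_0=k$, and so $D_0=D$.

Now assume that the type is $-1$. With the convention $0^{-1}=0$, put $z\oplus'w=(z^{-1}\oplus w^{-1})^{-1}$. Then $(D,\oplus',\cdot)$ is a skew field, and inversion is an anti-isomorphism from $(D,\oplus,\cdot)$ onto it. For $\lambda\in k^\times$ and noncentral $x$ we have
\[1\oplus'\lambda x=(1\oplus\lambda^{-1}x^{-1})^{-1}\in k+kx,\]
because $x^{-1}$ has type $-1$. So the first case applies to $\oplus'$ and gives an isomorphism $\psi$. We take $\psi'(z)=\psi(z^{-1})$.
\end{proof}

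\section{Isomorphisms, elementary equivalence and interpretability}\label{sec:main}

\subsection{Proof of the main theorem}
By Theorem~\ref{thm:lines}, it suffices to prove (i)--(iii) for a skew field $D$ with definable lines. This also covers the last assertion of the theorem, as having definable lines is an elementary property.

\begin{proof}[Proof of (iii)]
Use the given isomorphism to transport the addition of $E$ to an addition $\oplus$ on $D$. Propositions~\ref{prop:uniform} and~\ref{prop:psi} show that the isomorphism differs from $z\mapsto\psi(z)$ or from $z\mapsto\psi'(z)^{-1}$ by a factor $\chi(z)\in k^\times$. Both of these maps are group homomorphisms and $\chi(z)$ is central, so $\chi$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of (ii)]
We pass to ultrapowers, as in \cite{BM}. If $E^\times\equiv D^\times$, then by the Keisler--Shelah theorem there are ultrapowers $E^*$ and $D^*$ with isomorphic multiplicative groups. The skew field $D^*$ has definable lines. By (iii), $E^*$ is isomorphic to $D^*$ or to its opposite, and therefore $E\equiv D$ or $E\equiv D^\op$. The converse is clear, since inversion identifies $(D^\op)^\times$ with $D^\times$.
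\end{proof}

\begin{proof}[Proof of (i)]
Choose a noncentral element $x_0\in D$, non-quadratic if $D$ has such an element, and let $u_0=1+x_0$. Let $T$ be the complete theory of the ring $D$ with the constants $x_0$ and $u_0$.

We first describe the coding. In a model $M$ of $T$ with centre $k_M$, let
\[C=\{(p,q)\in M^\times\times M^\times:\ p\notin k_M,\ q\in k_M^\times+k_M^\times p\}.\]
For $(p,q)\in C$ there is a unique $z\in k_M^\times p$ with $q\in k_M^\times(1+z)$; call it $c(p,q)$. The map $c$ takes $C$ onto $M\setminus k_M$. Hence
\[\delta\colon C\times C\to M,\qquad(\xi,\xi')\mapsto c(\xi)-c(\xi')\]
is surjective. The set $C$ and the map $\delta$ are definable in the language of rings. We must show that $C$, and the preimages under $\delta$ of equality and of the graphs of addition and multiplication, are definable from multiplication and the two constants.

Let $(M,+,\cdot)$ and $(M,\oplus,\cdot)$ be two models of $T$ with the same multiplication and the same constants. We claim that all noncentral elements have type $+1$. If $x_0$ is quadratic, then $T$ says that all noncentral elements are quadratic, and Lemma~\ref{lem:type} applies. Otherwise $1\oplus x_0=u_0=1+x_0$ does not lie in $L^-(x_0)$, by Lemma~\ref{lem:quadratic}(ii). Then $x_0$ does not have type $-1$, and the claim follows from Proposition~\ref{prop:uniform}.

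Let $\psi$ be the isomorphism of Proposition~\ref{prop:psi}. It multiplies each element by a central factor, so
\[k_M^\times z=k_M^\times\psi(z),\qquad k_M^\times(1\oplus z)=k_M^\times(1+\psi(z)).\]
It follows that the two models have the same set $C$, and that their maps $\delta$ are related by $\delta_+=\psi\circ\delta_\oplus$. As $\psi$ is a ring isomorphism, the three preimages are the same in both models. By Beth's theorem, they and $C$ are definable in $(D,\cdot,x_0,u_0)$. This monoid is the group $D^\times$ with a zero adjoined, so they are definable in $D^\times$ with the parameters $x_0$ and $u_0$.
\end{proof}

\subsection{Applications}
Write $D_n(F_0)$ for the skew field of fractions of the $n$th Weyl algebra over a field $F_0$ of characteristic zero, where $n\ge1$. Its centre is $F_0$, and it is isomorphic to its opposite.

\begin{corollary}
If $D_m(F_0)^\times\equiv D_n(F_1)^\times$, then $m=n$ and $F_0\equiv F_1$.
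\end{corollary}
\begin{proof}
By Proposition~\ref{prop:ore} and part (ii) of the main theorem, we have $D_m(F_0)\equiv D_n(F_1)$. Passing to the centres gives $F_0\equiv F_1$. The existence of elements $x_1,\dots,x_n,\partial_1,\dots,\partial_n$ satisfying the Weyl relations is a first order statement, so such elements exist in $D_m(F_0)$. Applying the derivations $[\partial_i,-]$ shows that $x_1,\dots,x_n$ are algebraically independent over $F_0$. Subfields of $D_m(F_0)$ containing $F_0$ have transcendence degree at most $m$ over it \cite[\S6.6]{MR}, so $n\le m$. By symmetry, $m=n$.
\end{proof}

\begin{corollary}
Let $D$ be a noncommutative residually tracial skew field whose centre is a number field, for instance $D_n(\QQ)$ or a free skew field over $\QQ$. Then the first order theory of the group $D^\times$ is undecidable.
\end{corollary}
\begin{proof}
The centre is definable in the ring $D$, and $\ZZ$ is definable in every number field \cite{Robinson}. By part (i) of the main theorem, the ring $\ZZ$ is interpretable with parameters in $D^\times$. Any structure with this property has an undecidable theory.
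\end{proof}

\end{document}
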